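\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tS}{\widetilde S}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}

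\title[The non-abelian fixed part along an analytic germ]{Algebraicity of the non-abelian fixed part along an analytic germ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D22, 14C30, 32U40}

\begin{document}

\begin{abstract}
Let $X\to S$ be a family of projective manifolds and let $U$ be a germ of analytic subvariety at $0\in S$. The Higgs bundles on $X_0$ whose isomonodromic deformation is holomorphic along $U$ form a non-abelian analogue of the fixed part of a variation of Hodge structure. This set is defined by real analytic equations involving the harmonic metric. We prove that it is a complex algebraic subvariety of the Dolbeault moduli space in two cases: for every germ $U$, possibly transcendental and Zariski dense, when $S$ is compact K\"ahler, and for every algebraic $U$ when $S$ is quasi-projective. In both cases isomonodromic deformation along $U$ commutes on this set with the $\C^*$-action, as Kerz asked. An example in genus three shows that this commutation is false for first order deformations. The proof rests on a Liouville theorem for the loci of holomorphicity, which include all non-abelian Noether--Lefschetz loci.
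\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a polarized variation of Hodge structure of weight one and a subvariety $U$ of its base. The flat classes that stay of type $(1,0)$ along $U$ form the part of the Hodge bundle that does not vary along $U$. Over a compact curve this is the unitary summand of Fujita \cite{Fuj}. It is a complex vector space for the simple reason that the Gauss--Manin connection is complex linear. The non-abelian Gauss--Manin connection does not respect the complex structure of the Dolbeault moduli space, so no such reason is available in non-abelian cohomology.

Let $f:X\to S$ be a smooth projective family with connected fibers over a connected complex manifold. Fix $0\in S$ and a rank $r$. A point $x\in M_{\Dol}(X_0)$ corresponds to a semisimple local system on $X_0$. Deforming this local system isomonodromically and applying the non-abelian Hodge correspondence on each fiber gives a local section
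\[
\sigma_x:(S,0)\longrightarrow M_{\Dol}(X/S),\qquad \sigma_x(0)=x,
\]
which is usually not holomorphic. For a germ $(U,0)$ of reduced analytic subvariety, we define the \emph{non-abelian fixed part}
\[
\Hol(U):=\{x\in M_{\Dol}(X_0)\mid \sigma_x \text{ is holomorphic on the regular part of } U\}.
\]
In rank one it is the product of $\operatorname{Pic}^\tau(X_0)$ and the space of classes described above. In every rank it contains the unitary local systems.

Suppose that $x$ is graded, that is, it comes from a polarized $\C$-VHS. Let $\mathcal{NL}(x)$ be its non-abelian Noether--Lefschetz locus, the set of $s$ for which $\sigma_x(s)$ is graded. Simpson proved that $\sigma_x$ is holomorphic on $\mathcal{NL}(x)$ \cite[Theorem 12.1]{Simp97}. Hu, Sun, Yang and Zuo proved the converse, answering a question of Esnault and Kerz \cite[Theorem 1.2]{HSYZ1}. So for graded $x$,
\begin{equation}\label{eq_NL}
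x\in\Hol(U)\iff U\subset\mathcal{NL}(x).
\end{equation}
Kerz then asked for the extension of this result to all Higgs bundles.

\begin{question}[Kerz, {\cite[Question 1.4]{HSYZ2}}]\label{q_Kerz}
If $x\in\Hol(U)$ and $\lambda\in\C^*$, is $\lambda\cdot\sigma_x|_U$ isomonodromic?
\end{question}

The answer is yes for $|\lambda|=1$ and in rank one \cite{HSYZ2}; see also \cite{Tos,CTW}. The remaining case is left open in \cite{HSYZ2}. It is tied to a more basic problem, namely whether $\Hol(U)$ is a complex subvariety at all. Our main theorem treats both.

\begin{thm}\label{thm_main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $S$ is a compact K\"ahler manifold, and $U$ is an arbitrary germ;
\item[(b)] $f$ is a morphism of quasi-projective varieties, and $U$ is the germ of an algebraic subvariety.
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] $\Hol(U)$ is a closed algebraic subvariety of $M_{\Dol}(X_0)$;
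\item[(ii)] $\Hol(U)$ is stable under $\C^*$, and $\lambda\cdot\sigma_x|_U=\sigma_{\lambda x}|_U$ for all $x\in\Hol(U)$ and $\lambda\in\C^*$.
\end{enumerate}
\end{thm}

No integrality or irreducibility is assumed. Unlike the non-abelian fixed part theorem of \cite{EK}, the statement does not require a finite monodromy orbit, so the local systems need not extend to any finite base change of $X$.

Case (a) cannot be reduced to algebraic $U$ by taking a Zariski closure. For example, let $S$ be a compact quaternionic Shimura surface with its abelian scheme, and let $U$ be a leaf of one of the two tautological foliations. Then $U$ is Zariski dense, but already in rank one $\Hol(U)$ is larger than $\Hol(S)$. Non-algebraic Noether--Lefschetz loci in $\mathcal M_g$ are constructed in \cite{HZ}.

\begin{corollary}\label{cor_main}
Assume \textup{(a)} or \textup{(b)}.
\begin{enumerate}
\item The graded Higgs bundles $x$ with $U\subset\mathcal{NL}(x)$ form a projective variety.
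\item For every $x\in\Hol(U)$ we have $U\subset\mathcal{NL}(\lim_{\lambda\to0}\lambda x)$.
\end{enumerate}
\end{corollary}

Case (b) applies to the universal curve with level structure. Hence, in every rank and every genus $g\geq2$, the Higgs bundles that deform holomorphically over the whole Teichm\"uller space form a $\C^*$-stable algebraic subvariety of Hitchin's moduli space. This is the set asked about in the introduction of \cite{HSYZ1}.

The proof of \eqref{eq_NL} in \cite{HSYZ1} works over $\C[s]/(s^{n+1})$ for each $n$. Theorem~\ref{thm_main}(ii) has no such truncated version.

\begin{thm}\label{thm_tru}
There are a curve of genus three, a stable Higgs bundle of rank two on it, and a first order deformation of the curve with the following property. The isomonodromic deformation is holomorphic to first order, but its rescaling by any real $t>1$ is not isomonodromic to first order.
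\end{thm}

The proof of Theorem~\ref{thm_main} is accordingly global in $S$. It has three steps.
\begin{enumerate}
\item Each germ on which $\sigma_x$ is holomorphic lies in a closed analytic subset of the universal cover of $S$, called a \emph{leaf}. Along a leaf, the Hitchin volume of any real subspace of the tangent space to the character variety has plurisubharmonic logarithm (Section~\ref{sec_leaves}).
\item We gather all the leaves that violate a given conclusion. They form a monodromy invariant subanalytic family. Integrating over them against the Hitchin volume gives a positive current $T$ with $i\p\bar\p T\geq0$. By Stokes' theorem the Hitchin volume, and every bounded invariant plurisubharmonic function, is constant on almost every leaf (Theorem~\ref{thm_Liouville}).
\item We apply this to two functions (Section~\ref{sec_proof}). The first is the energy integrated along a $\C^*$-orbit, and it gives (ii). The second is built from the energy along complexified geodesics of $\Hol(U)$. It shows that $\Hol(U)$ has complex tangent spaces, which gives (i).
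\end{enumerate}

We do not settle Question~\ref{q_Kerz} for transcendental germs in a non-compact base. There the method would need a bound for the mass of $T$ at infinity.

The formulas of Section~\ref{sec_first} are known, and we derive them to fix constants. Plurisubharmonicity of the energy $E$ is due to Toledo \cite{Tol}, and that of $-1/E$ to Kim--Wan--Zhang \cite{KWZ}. The role of multiplication by $\sqrt{-1}$ was found by To\v si\'c \cite{Tos}. The form $\omega$ and the horizontal lift are those of Collier--Toulisse--Wentworth \cite{CTW}. Related results on holomorphic deformations are in \cite{HShZ,LL}. Using the norm of a determinant to show that a flat subbundle is parallel is the idea behind Deligne's semisimplicity theorem \cite{Del} and its versions in Teichm\"uller dynamics \cite{AEM,Fil}. Theorem~\ref{thm_Liouville} is in the spirit of Garnett's Liouville theorem for foliations \cite{Gar}.

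\section*{Notations}
\begin{itemize}
\item $i=\sqrt{-1}$. The universal cover of $S$ is $\tS$, with a base point again written $0$, and $\Gamma=\pi_1(S,0)$. We fix a K\"ahler form $\alpha$ on $S$.
\item $M=M_r$ is the reduced $\mathrm{GL}_r(\C)$-character variety of $X_0$, and $Z=Z_r$ is the open set of irreducible characters. We identify the character varieties of all $X_s$, $s\in\tS$, with $M$. The group $\Gamma$ acts diagonally on $\tS\times M$.
\item $\sigma(s,\rho)$ is the Higgs bundle on $X_s$ attached to $\rho\in M$. The map $\sigma$ is a homeomorphism onto the relative Dolbeault space \cite[II, Theorem 7.18]{Simp94}. For $\lambda\in\C^*$ we define $\lambda_s:M\to M$ by $\sigma(s,\lambda_s\rho)=\lambda\cdot\sigma(s,\rho)$.
\end{itemize}

\section{First order isomonodromic deformation of a stable Higgs bundle}\label{sec_first}

In this section we pass to curves and compute the first derivative of $\sigma$ in terms of the energy.

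\subsection{Reduction to curves}
Replacing $X$ by $X\times\mathbb P^1$, we may assume that the fibers have dimension $n\geq2$. Fix a sufficiently high power $\mathcal L$ of a relatively ample line bundle. The energy is the $\Gamma$-invariant function
\[
E(s,\rho)=\int_{X_s}i\tr(\theta\wedge\theta^*)\wedge c_1(\mathcal L)^{n-1},
\]
where $\theta$ is the Higgs field of $\sigma(s,\rho)$ and the adjoint is taken for a harmonic metric. It is additive in direct sums.

Over a small polydisc $D\subset\tS$, choose a smooth family $C\subset X_D$ of complete intersection curves of sections of $\mathcal L$, of genus at least two. The map $\pi_1(C_s)\to\pi_1(X_s)$ is onto, so $Z$ is a closed subvariety of the manifold $\cN$ of irreducible characters of $C_s$. Harmonic bundles restrict to harmonic bundles. Hence restriction $M_{\Dol}(X/D)\to M_{\Dol}(C/D)$ is injective, holomorphic and $\C^*$-equivariant. Since $\tr(\theta\wedge\theta^*)$ is closed, $E$ equals the energy on $C_s$.

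Let $\nabla=A+\theta+\theta^*$ be an irreducible flat connection on $C_s$, with $A$ unitary. Put $D''=\bar\p_A+\ad\theta$ and $D'=\p_A+\ad\theta^*$. The holomorphic tangent space $\cH$ of $M_{\Dol}(C_s)$ at this point is the space of endomorphism valued one-forms $\eta$ with $D'\eta=D''\eta=0$. We give it the $L^2$ product $\langle\cdot,\cdot\rangle$, linear in the first variable. The generator $e\in\cH$ of the $\C^*$-action is the harmonic projection of $\theta$, so $\|e\|^2\leq E$. We use the following facts from \cite{Hit}.
\begin{enumerate}
\item[(H1)] The K\"ahler form $\omega_0(\eta,\bar\eta')=i\langle\eta,\eta'\rangle$ is a constant multiple of the real part of the Atiyah--Bott--Goldman form. As a form on $\cN$ it does not depend on $s$.
\item[(H2)] $\p E(\eta)=\langle\eta,e\rangle$.
\item[(H3)] Let $g_s$, $I_s$ and $J$ be the Hitchin metric, the Dolbeault complex structure and the Betti complex structure on $\cN$. Then $J$ is orthogonal and anticommutes with $I_s$. The map $i_s$ is an isometry, and $(di_s)^{-1}J\,di_s=\pm I_sJ$.
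\end{enumerate}
On vectors tangent to $Z$, the form $\omega_0$ is given by cup product with $c_1(\mathcal L)^{n-1}$, and $I_s$ is given by the Dolbeault cohomology of $X_s$. So on such vectors $g_s$ and $I_s$ do not depend on $C$, and they are $\Gamma$-equivariant.

\subsection{The first derivative}
Pull $C$ back to a holomorphic disc $\Delta$ with coordinate $s$. Let $\cM$ be the complex manifold of stable Higgs bundles of degree zero on its fibers. The map $\sigma:\Delta\times\cN\to\cM$ is a real analytic isomorphism (\cite[Theorem 4.23]{CTW}, \cite[Theorem B.1]{HSYZ1}). We write $\p_s$ for the vector field on $\cM$ given by this product structure, and split it by type:
\[
\p_s=w+\bar\xi .
\]
Here $w$ and $\xi$ have type $(1,0)$, and $\xi$ is vertical. An isomonodromic section is holomorphic exactly when $\xi$ vanishes along it.

\begin{proposition}\label{prop_first}
The function $H:=\p_sE$ is the pairing of $\tr\theta^2$ with a constant multiple of the Kodaira--Spencer class. In particular it is holomorphic on $M_{\Dol}(C/\Delta)$ and homogeneous of degree two. On $\cM$ we have
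\begin{equation}\label{eq_dH}
dH(\eta)=2\langle\eta,\xi\rangle\quad(\eta\in\cH),\qquad H=\langle e,\xi\rangle,\qquad wE=0,\qquad \p_s\p_{\bar s}E=2\|\xi\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We compute at $s=0$. Trivialize $C$ smoothly so that, to first order, the $(1,0)$-forms of $C_s$ are spanned by $dz+s\mu\,d\bar z$. Write $\mu\theta=\mu\theta_z\,d\bar z$. The $(1,0)$-part of a one-form $\Psi$ is
\begin{equation}\label{eq_type}
(\Psi_z-\bar s\bar\mu\Psi_{\bar z})(dz+s\mu\,d\bar z)+O(|s|^2).
\end{equation}
The harmonic metric is a critical point of the energy, so its variation does not contribute to $\p_sE$. Taking $\Psi=\theta+\theta^*$ in \eqref{eq_type} gives $H=-i\int\tr(\theta\wedge\mu\theta)$. This proves the first assertion, and shows that $dH(\eta)=-2\langle\eta,(\mu\theta)^*\rangle$.

Now keep the metric fixed and replace $\nabla$ by the conjugate $\exp(-\kappa)\nabla\exp(\kappa)$ for which it is harmonic on $C_s$, where $\kappa=sk+\bar sk^*+O(|s|^2)$. To first order, $A$ changes by $[\Psi,\kappa]$ and $\Psi$ changes by $d_A\kappa$. The point of $\cM$ depends holomorphically on three data: the Beltrami coefficient, the covariant derivative along $\p_{\bar z}-s\mu\p_z$, and the coefficient in \eqref{eq_type}. Their derivatives are
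\begin{equation}\label{eq_der}
\p_s:\ \bigl(\mu,\ [\theta^*,k]-\mu\p_A,\ \p_Ak\bigr),\qquad
\p_{\bar s}:\ \bigl(0,\ [\theta^*,k^*],\ \p_Ak^*-(\mu\theta)^*\bigr).
\end{equation}
These triples represent $w$ and $\xi$. Thus $\xi$ is the class of the $D''$-closed form $D'k^*-(\mu\theta)^*$. As the image of $D'$ is orthogonal to $\cH$, it is the harmonic projection of $-(\mu\theta)^*$. This gives the first identity in \eqref{eq_dH}.

The second follows from $dH(e)=2H$. By (H2), $\bar\xi E=\langle e,\xi\rangle=H$, so $wE=0$. Finally $\p_{\bar s}H=dH(\xi)=2\|\xi\|^2$.
\end{proof}

\begin{corollary}\label{cor_psh}
For every $\rho\in M$, the function $-1/(1+E(\cdot,\rho))$ is plurisubharmonic. If it is harmonic on a disc, then it is constant on that disc.
\end{corollary}

\begin{proof}
Sum \eqref{eq_dH} over the irreducible summands. The Cauchy--Schwarz inequality gives $2|\p_sE|^2\leq E\,\p_s\p_{\bar s}E$. Hence
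$\p_s\p_{\bar s}\bigl(-1/(1+E)\bigr)\geq(1+E)^{-3}\p_s\p_{\bar s}E\geq0$.
If the left side vanishes, then so do $\p_s\p_{\bar s}E$ and $\p_sE$.
\end{proof}

\subsection{A closed form of type \texorpdfstring{$(1,1)$}{(1,1)}}
Let $m_\lambda:\cM\to\cM$ be multiplication of the Higgs field by $\lambda$. For $t>0$ put
\[
u_t(s,\rho)=2\int_1^tE(s,\tau_s\rho)\,\frac{d\tau}{\tau}.
\]
By (H2) the energy satisfies $0\leq\tau\p_\tau E=2\|e\|^2\leq2E$ along an orbit. So $u_t$ is bounded on every set of bounded energy.

\begin{proposition}\label{prop_omega}
The closed real form $\omega=\omega_0+\frac i2dH\wedge ds-\frac i2d\bar H\wedge d\bar s$ on $\cM$ has type $(1,1)$. For $\eta\in\cH$,
\[
-i\,\omega(w+\eta,\overline{w+\eta})=\|\eta\|^2-\|\xi\|^2,\qquad\text{and}\qquad m_t^*\omega-\omega=i\p\bar\p u_t .
\]
If $|\lambda|=1$, then $(m_\lambda)_*w=w$ and $(m_\lambda)_*\xi=\lambda^2\xi$.
\end{proposition}

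\begin{proof}
The projection of $w$ to $\cN$ is $-\bar\xi$. Therefore
\[
\omega(w,\eta)=i\langle\eta,\xi\rangle-\tfrac i2dH(\eta)=0,\qquad \omega(w,\bar\eta)=0,\qquad \omega(w,\bar w)=-i\|\xi\|^2 .
\]
This gives the type and the first formula. By (H2) and $wE=0$, the contraction of $\omega$ with $e$ is $i\bar\p E$. So the Lie derivative of $\omega$ along $e$ is the real form $i\p\bar\p E$. This gives the second formula, and shows that $S^1$ preserves $\omega$. Since $w$ is the lift orthogonal to the fibers, $S^1$ preserves $w$. The rule for $\xi$ follows from \eqref{eq_dH} and the homogeneity of $H$.
\end{proof}

\section{Leaves and plurisubharmonic functions on them}\label{sec_leaves}

In this section we extend the germs of holomorphicity to closed analytic subsets of $\tS$. We then construct the plurisubharmonic functions used later.

\subsection{Leaves}
For irreducible $\rho$, Proposition~\ref{prop_omega} gives $(m_i)_*\p_s=\p_s+2(m_i)_*\bar\xi$. Projecting to $\cN$, we get
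\begin{equation}\label{eq_rot}
\p_s(i_s\rho)=2(m_i)_*\bar\xi .
\end{equation}

\begin{lemma}\label{lem_crit}
Let $V\to\tS$ be a holomorphic map from a connected manifold, and let $\rho\in M$ have irreducible summands $\rho_j$. The following are equivalent:
\begin{enumerate}
\item $\sigma(\cdot,\rho)$ is holomorphic on $V$;
\item $E(\cdot,\rho)$ is constant on $V$;
\item $\xi$ vanishes along each $\sigma(\cdot,\rho_j)$ on every disc in $V$;
\item each $i_s\rho_j$ is independent of $s\in V$.
\end{enumerate}
In this case, for $|\lambda|=1$, the character $\lambda_s\rho$ is independent of $s\in V$ and satisfies the same conditions.
\end{lemma}

\begin{proof}
Under (1) or (2), $\p_sE$ is holomorphic on every disc, so (3) holds by \eqref{eq_dH}. Condition (3) implies (2) by \eqref{eq_dH}, and it is equivalent to (4) by \eqref{eq_rot}. Under (3) the section is holomorphic as a map to $M_{\Dol}(C/D)$. A continuous lift of a holomorphic map on a manifold through an injective holomorphic map is holomorphic, so (1) follows. The last assertion follows from Proposition~\ref{prop_omega}.
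\end{proof}

\begin{proposition}\label{prop_analytic}
For $\rho,\rho'\in Z$, the set $\{s\in\tS\mid i_s\rho=\rho'\}$ is a closed complex analytic subset of $\tS$.
\end{proposition}

\begin{proof}
Choose holomorphic coordinates on $\tS$ centered at a point of the set, and real analytic coordinates on $\cN$ centered at $\rho'$. Write $i_s\rho=G(s,\bar s)$ as a convergent power series. We claim that the germs $\{G(s,\bar s)=0\}$ and $\{G(s,0)=0\}$ are equal. The second one is complex analytic.

First restrict to a holomorphic disc through the origin. Let $F(s)$ be the vertical differential of $H$ at $\sigma(s,\rho)$, written in holomorphic coordinates on $\cM$. By \eqref{eq_dH}, $|F|$ is comparable to $\|\xi\|$. As the vertical differential of $H$ is holomorphic on $\cM$, we get $|\p_{\bar s}F|\leq\mathrm{const}\cdot|F|$. So either $F\equiv0$, or the lowest homogeneous term of $F$ is a nonzero multiple of $s^m$. By \eqref{eq_rot}, $G\equiv0$ in the first case, and in the second
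\[
G=c\,s^{m+1}+\bar c\,\bar s^{m+1}+O(|s|^{m+2})
\]
for a nonzero vector $c$ of type $(0,1)$. The vectors $c$ and $\bar c$ are linearly independent. Thus on the disc, the two germs are either both everything or both the origin.

If the germs were different, the curve selection lemma would give a real analytic arc that lies in one of them and meets the other only at the origin. Its complexification is a holomorphic disc, which contradicts what we have just shown.
\end{proof}

\begin{definition}\label{def_leaf}
Fix ranks $r_1,\dots,r_m$ and put $P=\prod_jZ_{r_j}^2$, with points $p=(\rho_j,\rho_j')_j$. Let
\[
\cG=\{(s,p)\in\tS\times P\mid i_s\rho_j=\rho'_j\text{ for all }j\},\qquad E(s,p)=\sum_jE(s,\rho_j).
\]
A \emph{leaf} of $p$ is an irreducible component of the closed analytic set $\cG_p\subset\tS$.
\end{definition}

On a leaf, all the $\rho_j$ and $\rho_j'$ satisfy the conditions of Lemma~\ref{lem_crit}. For $m=1$ and $\rho'=\rho$, the set $\cG_p$ contains the Noether--Lefschetz locus of $\rho$. We write $g_s$ also for the product metric on $P$.

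\subsection{Two plurisubharmonic functions}
Let $\Delta$ be a disc on which $\gamma=\sigma(\cdot,\rho)$ is holomorphic, with $\rho$ irreducible.

\begin{lemma}\label{lem_ut}
The function $u_t(\cdot,\rho)$ is subharmonic on $\Delta$. If it is constant, then $t_s\rho$ is independent of $s$.
\end{lemma}

\begin{proof}
The condition $\xi=0$ is $\C^*$-invariant, because it says that $dH$ vanishes on $\cH$. So the holomorphic section $m_t\circ\gamma$ has derivative $w+\eta=\p_s+\eta$ for some vertical $\eta$. Since $\gamma^*\omega=0$, Proposition~\ref{prop_omega} gives $\p_s\p_{\bar s}u_t=\|\eta\|^2$. If $\eta=0$, the section is isomonodromic.
\end{proof}

The bundle $\gamma^*\cH$ is a holomorphic Hermitian bundle, with Chern connection $\nabla^h$. As a real bundle it is $\Delta\times T_\rho\cN$, with the trivial connection $\nabla^0$. Put $\Phi=\nabla^h-\nabla^0$. The next proposition says that $\gamma^*\cH$ is a harmonic bundle, and records what we need from this.

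\begin{proposition}\label{prop_harm}
We have $\Phi=a\,d\bar s+b\,ds$, where $a$ and $b$ are antilinear and self-adjoint for $g_s$. Moreover:
\begin{enumerate}
\item For $0\neq\mathbf v\in\bigwedge^k_{\mathbb R}T_\rho\cN$, the function $\log\|\mathbf v\|_s$ is subharmonic. It is constant if and only if $\Phi\mathbf v=0$.
\item Let $v\neq0$ be tangent to a curve of characters that all deform holomorphically on $\Delta$. Then $av=0$, and $\|v\|_s^{-2}$ is superharmonic.
\end{enumerate}
The same holds for finite direct sums of such bundles.
\end{proposition}

\begin{proof}
In holomorphic fiber coordinates on $\cM$ we have $\p_{\bar s}\sigma=\xi$. Differentiate this in the direction $v\in T_\rho\cN$. Since $\xi=0$ along $\gamma$, the $d\bar s$-component of $\Phi v$ is $av=d\xi(v)$. By \eqref{eq_dH},
\[
2\langle\eta,av\rangle=\Hess H(\eta,v).
\]
The vertical Hessian at a critical point is a holomorphic section of $\operatorname{Sym}^2\gamma^*\cH^\vee$. Hence $a$ is antilinear and self-adjoint, and $a\,d\bar s$ is closed for $\nabla^h$.

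Let $\mathfrak{sp}=\mathfrak u\oplus\mathfrak p$ be the Cartan decomposition of the symplectic algebra of $\omega_0$. Here $\mathfrak p$ consists of the antilinear self-adjoint maps. By (H1) both connections preserve $\omega_0$, so $\bar ca+cb\in\mathfrak{sp}$ for all $c\in\C$. Thus $b\in\mathfrak{sp}\cap i\,\mathfrak{sp}=\mathfrak p$. The $\mathfrak p$-component of the flatness of $\nabla^0$ says that $\Phi$ is closed for $\nabla^h$. Then $b\,ds$ is closed too, and so $\Phi$ is coclosed.

Let $\Phi_1,\Phi_2$ be the values of $\Phi$ on the two real coordinate fields, and let $(\cdot,\cdot)$ be the real scalar product. For a constant multivector $\mathbf v$ we obtain
\begin{equation}\label{eq_Bochner}
\p_j\|\mathbf v\|^2=2(\Phi_j\mathbf v,\mathbf v),\qquad (\p_1^2+\p_2^2)\|\mathbf v\|^2=4\|\Phi_1\mathbf v\|^2+4\|\Phi_2\mathbf v\|^2 .
\end{equation}
Assertion (1) follows by the Cauchy--Schwarz inequality.

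In (2), $\xi$ vanishes along the curve, so $av=0$. Then $\Phi_1v=bv$ and $\Phi_2v=ibv$. For $N=\|v\|^2$, \eqref{eq_Bochner} gives
\[
2|\nabla N|^2=8|\langle bv,v\rangle|^2\leq8N\|bv\|^2=N(\p_1^2+\p_2^2)N .
\]
This means that $1/N$ is superharmonic.
\end{proof}

\section{A Liouville theorem for families of leaves}\label{sec_Liouville}

In this section we prove the global result on which Theorem~\ref{thm_main} depends.

Call a subset of $\cG$ \emph{tame} if $E$ is bounded on it and its part over each closed coordinate polydisc $K\subset\tS$ is subanalytic in $K\times\prod M_{r_j}^2$. Thus it must be subanalytic up to the reducible locus. By Proposition~\ref{prop_tame}, $E$, $\sigma$ and the maps $\lambda_s$ are definable in the o-minimal structure $\mathbb R_{\mathrm{an}}$ on sets of bounded energy over $K$. The same then holds for $I_s$ and $g_s$. So any condition expressed by a first order formula in these data cuts out a tame subset of $\{E<c\}$. We use standard properties of subanalytic sets \cite{BM}. We also use that, in a definable family of sets, being a real analytic manifold near a point is a definable condition \cite{DM}.

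\begin{definition}
Let $d\geq1$. A \emph{$d$-family} is a non-empty $\Gamma$-invariant tame set $\cB\subset\cG$ such that each fiber $\cB_p$ is a union of leaves of complex dimension $d$.
\end{definition}

Let $2d+k$ be the real dimension of a $d$-family $\cB$. Its image $\cA\subset P$ is a countable union of subanalytic sets, whose largest dimension is $k$. Up to a countable union of manifolds of smaller dimension, $\cA$ is a countable disjoint union of $k$-dimensional manifolds. Let $W_p$ be the tangent space at $p$, which is well defined almost everywhere. Let $\nu_s$ be the $k$-dimensional volume of $g_s$ on $\cA$, and write
\[
\nu_s=\mathcal J(s,p)\,\nu_0,\qquad \mathcal J(s,p)=\|\det W_p\|_s/\|\det W_p\|_0 .
\]
For $k=0$ this is the counting measure and $\mathcal J=1$. By Proposition~\ref{prop_harm}, $\log\mathcal J(\cdot,p)$ is plurisubharmonic on $\cB_p$.

\begin{thm}[Liouville theorem]\label{thm_Liouville}
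Assume that $S$ is compact K\"ahler, or that $S$ is quasi-projective and $d=\dim S$. Let $\cB$ be a $d$-family. Let $u$ be a bounded $\Gamma$-invariant Borel function on $\cB$ that is plurisubharmonic on the regular part of each $\cB_p$. Then for $\nu_0$-almost every $p$, both $\mathcal J(\cdot,p)$ and $u(\cdot,p)$ are locally constant on the regular part of $\cB_p$.
\end{thm}

\begin{proof}
Define a positive current on $\tS$ by
\[
T(\beta)=\int_{\cA}\Bigl(\int_{\cB_p}\exp(u)\,\mathcal J\,\beta\Bigr)d\nu_0(p).
\]
It is $\Gamma$-invariant, since the measures $\nu_s$ are $\Gamma$-equivariant. On a stratum of $\cB$ of dimension $2d+k$, the density $\alpha^d\,d\nu_s$ is bounded by a constant times the volume density of the metric $\alpha+g_s$. Hence $T$ has locally finite mass, by Proposition~\ref{prop_tame}(2).

Let $\chi\geq0$ be a smooth function with compact support. Stokes' theorem on a resolution of each $\cB_p$ gives
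\begin{equation}\label{eq_Stokes}
T(i\p\bar\p\chi\wedge\alpha^{d-1})=\int_{\cA}\Bigl(\int_{\cB_p}\chi\,i\p\bar\p\bigl(\exp(u)\mathcal J\bigr)\wedge\alpha^{d-1}\Bigr)d\nu_0(p).
\end{equation}
The inner integrals are non-negative. Suppose that the left side vanishes for countably many $\chi$ whose sets $\{\chi>0\}$ cover $\tS$. Then $\exp(u)\mathcal J$ is pluriharmonic on the regular part of almost every $\cB_p$. A positive pluriharmonic function with plurisubharmonic logarithm is locally constant. Applying this to $u$ and to the zero function proves the theorem. It remains to find the functions $\chi$.

\textbf{The compact case.} Choose $\chi$ with $\sum_{\gamma\in\Gamma}\gamma^*\chi=1$. By invariance,
\[
T(i\p\bar\p\chi\wedge\alpha^{d-1})=\sum_\gamma T(\gamma^*\chi\;i\p\bar\p\chi\wedge\alpha^{d-1})=\sum_\gamma T(\chi\;i\p\bar\p\gamma^*\chi\wedge\alpha^{d-1})=0 .
\]
The same holds for all translates of $\chi$.

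\textbf{The quasi-projective case.} Here $\cB=\tS\times\cA$, and $T$ is the function $F(s)=\int_\cA\exp(u)\mathcal J\,d\nu_0$. It is plurisubharmonic and descends to $S$. We show that it is constant, so that every $\chi$ will do. It suffices to bound $F$ near each puncture of each smooth algebraic curve mapping to $S$.

Lift a punctured disc to a map from $\{\operatorname{Im}z>0\}$ to $\tS$. For $0\neq v\in W_p$, the function $\|v\|_z^{-2}$ is positive and superharmonic by Proposition~\ref{prop_harm}(2). So it dominates a positive multiple of a truncated Green function. This gives $\|v\|_z\leq C_v(1+|z|)$ for $\operatorname{Im}z\geq1$. On this smaller half-plane, the subharmonic function $u+\log\mathcal J$ is therefore at most $C_p\log(2+|z|)$. By the Phragm\'en--Lindel\"of principle it is at most the Poisson integral of its boundary values. By Jensen's inequality the same holds for $\exp(u)\mathcal J$. Integrating over $p$ gives $F(z)\leq\sup_{\operatorname{Im}z'=1}F(z')$. This is finite, because $F$ is periodic and locally bounded.
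\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

In this section we apply Theorem~\ref{thm_Liouville} twice, each time to the family of all possible counterexamples.

We may assume that $U$ is irreducible and of positive dimension. In case (b) we pull back to a resolution of the Zariski closure of $U$. By Lemma~\ref{lem_crit} and the real analyticity of $E(\cdot,\rho)$, we may then assume that $U$ is open in $S$. So every leaf containing $U$ has a dimension $d$ allowed in Theorem~\ref{thm_Liouville}.

\subsection{The \texorpdfstring{$\C^*$}{C*}-action}

\begin{proof}[Proof of Theorem~\ref{thm_main}\textup{(ii)}]
By Lemma~\ref{lem_crit} we may assume that $x$ comes from an irreducible character and that $\lambda=t>0$. Then $U$ lies in a leaf, with $m=1$ in Definition~\ref{def_leaf}. Let $d$ be its dimension, and choose $c>E(x)$.

Let $\cB^*$ be the set of $(s,p)\in\cG$, $p=(\rho,\rho')$, such that $E<c$, the set $\cG_p$ is a manifold of complex dimension $d$ near $s$, and $s'\mapsto t_{s'}\rho$ is not constant on the germ $(\cG_p,s)$. This set is tame and $\Gamma$-invariant. By real analyticity, the last condition depends only on the leaf through $s$.

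If (ii) fails, the fiberwise closure of $\cB^*$ is therefore a $d$-family. Apply Theorem~\ref{thm_Liouville} to $u=u_t$. We find a leaf in the family on which $u_t$ is constant. This contradicts Lemma~\ref{lem_ut}.
\end{proof}

\subsection{The tangent spaces of the fixed part}
For a leaf $L$ put
\[
B_L=\{\rho\in Z\mid E(\cdot,\rho)\text{ is constant on }L\}.
\]
This is a closed real analytic subset of $Z$, determined by any germ of $L$. By Lemma~\ref{lem_crit}, $i_s$ maps $B_L$ onto itself, and its restriction to $B_L$ is independent of $s\in L$. At a regular point $\rho$ of $B_L$ let
\[
N_\rho=\{v\in T_\rho B_L\mid g_s(v,v')\text{ is independent of }s\in L\text{ for all }v'\in T_\rho B_L\}.
\]
By Proposition~\ref{prop_harm}, a vector $v\in T_\rho B_L$ lies in $N_\rho$ if and only if its length is constant on $L$. This holds if and only if $\Phi v=0$ on all discs in $L$.

Call $\rho$ \emph{general} if $B_L$ is a real analytic manifold near $\rho$ and $N$ has constant rank near $\rho$. Then $N$ is a real analytic subbundle near $\rho$. General points are open and dense in $B_L$.

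\begin{proposition}\label{prop_complex}
Let $L$ be a leaf whose dimension $d$ is allowed in Theorem~\ref{thm_Liouville}. Then $T_\rho B_L$ is stable under $I_s$, for every $s\in L$ and every regular point $\rho$ of $B_L$.
\end{proposition}

\begin{proof}
Suppose not. By continuity the statement fails at some general $\rho$.

\textbf{Step 1: the family of counterexamples.}
The set $L$ is a leaf of some tuple of pairs. Let $q$ range over all tuples of the same ranks, and add one more pair to form $p=(q,\rho,\rho')$. For a large constant $c$, let $\cB^*$ be the set of $(s,p)\in\cG$ with $E<c$ such that:
\begin{itemize}
\item $\cG_q$ is a manifold of complex dimension $d$ near $s$;
\item if $L$ now denotes the leaf of $q$ through $s$, then $\rho$ is a general point of $B_L$;
\item $T_\rho B_L$ is not stable under $I_s$.
\end{itemize}
These conditions involve only the germ $(\cG_q,s)$, so $\cB^*$ is tame. It is $\Gamma$-invariant and non-empty. For fixed $L$ and $\rho$, the third condition holds nowhere or on a dense open subset of $L$, by real analyticity. Hence the fiberwise closure $\cB$ of $\cB^*$ is a $d$-family.

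\textbf{Step 2: a plurisubharmonic function on $\cB$.}
Fix a leaf $L$ of $\cB_p$. Near $\rho$, the restriction of $g_s$ to $N$ is independent of $s\in L$. It defines the real analytic Hamiltonian $\ell\mapsto\frac12\|\ell|_N\|^2$ on $T^*B_L$. For $v\in N_\rho$, the covector $g_s(v,\cdot)\in T^*_\rho B_L$ is also independent of $s$. Let $c_v$ be the projection to $B_L$ of the Hamiltonian trajectory starting at this covector, and put $\tilde c_v=i_s\circ c_v$.

These are real analytic curves with $c_v(0)=\rho$ and $\dot c_v(0)=v$. They are independent of $s\in L$, and their construction commutes with $\Gamma$. Let $R$ be the largest number $2^{-j}$, $j\geq0$, such that $c_v$ and $\tilde c_v$ extend to holomorphic maps $\{|z|<2R\}\to M$ for all unit vectors $v\in N_\rho$. It exists because the unit sphere is compact. For $s\in L$ define
\[
u(s,p)=-\operatorname*{average}_{\|v\|=1,\ |z|<R}\Bigl(\frac1{1+E(s,c_v(z))}+\frac1{1+E(s,\tilde c_v(z))}\Bigr).
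\]
Put $u=0$ if $N_\rho=0$, and at singular points of $\cB_p$. The function $u$ is bounded, Borel and $\Gamma$-invariant. It is plurisubharmonic along leaves by Corollary~\ref{cor_psh}.

Choose an open subset of $\cB^*$ that is a manifold of the maximal dimension $2d+k$, and on which the projections to $p$ and to $q$ have constant rank. After shrinking it, its image in $\cA$ is a $k$-dimensional manifold. Choose a point $(s,p)$ in this open set such that the conclusion of Theorem~\ref{thm_Liouville} holds at $p$ and $W_p$ is the tangent space of the image. Let $L$ be the leaf through $s$, and write $W'=T_\rho B_L$. We will show that $W'$ is stable under $I_s$, a contradiction.

\textbf{Step 3: $W'$ is parallel.}
Since $\mathcal J(\cdot,p)$ is constant on $L$, we have $\Phi(\det W_p)=0$. So $\Phi$ preserves $W_p$. Near our point, the fiber of $\cB^*$ over $q$ is an open subset of $L\times B_L$. By constancy of rank, the vectors of $W_p$ with zero $q$-component are exactly the $(0,v,di_sv)$ with $v\in W'$. As $\Phi$ acts on each factor separately, it preserves $W'$. Hence $W'$ is parallel for $\nabla^h=\nabla^0+\Phi$.

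By Proposition~\ref{prop_harm}(2), $\Phi=b\,ds$ on $W'$. Evaluating on all tangent vectors of a disc shows that $\C\cdot bv\subset W'$ for $v\in W'$. So $\Phi$ maps $W'$ into $W'\cap I_sW'$, which is $\nabla^h$-parallel. Since $\Phi$ is self-adjoint, it kills the orthogonal complement of $W'\cap I_sW'$ in $W'$. This complement is then parallel for $\nabla^0$ and lies in $N_\rho$. Thus
\begin{equation}\label{eq_split}
W'=(W'\cap I_sW')+N_\rho .
\end{equation}

\textbf{Step 4: $I_sN_\rho\subset W'$.}
The function $u(\cdot,p)$ is constant on the regular part of $L$ in $\cB_p$, and it is an average of plurisubharmonic functions. So almost all of these are pluriharmonic, and hence constant by Corollary~\ref{cor_psh}. By continuity, $c_v(z)$ and $\tilde c_v(z)$ lie in $B_L$ for all small complex $z$.

Differentiating in the imaginary direction gives $Jv\in W'$ and $J\,di_sv\in di_sW'$ for every $v\in N_\rho$. The vector $v'=(di_s)^{-1}J\,di_sv\in W'$ is independent of $s\in L$. By (H3) it has the same length as $v$, so $v'\in N_\rho$. Therefore $Jv'\in W'$. By (H3) again, $Jv'=\pm I_sv$. Together with \eqref{eq_split}, this shows that $I_sW'=W'$.
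\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Theorem~\ref{thm_main}\textup{(i)}]
Let $B\subset Z$ be the set of irreducible characters in $\Hol(U)$, and assume that it is non-empty. For each $\rho\in B$, the germ $\{s\mid i_s\rho=i_0\rho\}$ is complex analytic and contains $U$. The local ring of $S$ at $0$ is Noetherian. So the intersection of all these germs is a finite intersection, that is, the germ of some $\cG_q$. Let $L$ be a leaf of $q$ containing $U$. Then $B=B_L$.

Regard $B$ as a subset of $M_{\Dol}(C_0)$. It is closed and real analytic in the stable locus. It is subanalytic in the whole space by Proposition~\ref{prop_tame}. By Proposition~\ref{prop_complex}, its regular part has complex tangent spaces. Lemma~\ref{lem_ext} now shows that its closure is complex analytic.

By Lemma~\ref{lem_crit}, $\Hol(U)$ is closed, and a character belongs to it if and only if its irreducible summands do. So $\Hol(U)$ is a finite union of images of products of such closures under the direct sum maps, which are finite. It is therefore closed and complex analytic in $M_{\Dol}(C_0)$.

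By (ii) it is also $\C^*$-stable. Remove from $M_{\Dol}(C_0)\times\C$ the product of the nilpotent cone with $\{0\}$, and divide by $\C^*$. The quotient is a projective variety containing $M_{\Dol}(C_0)$ as an open subset (\cite[\S11]{Simp97}, \cite{dC}). The image of $\Hol(U)\times\C$ is closed and analytic in it, hence algebraic by Chow's theorem. Taking the preimage under $M_{\Dol}(X_0)\to M_{\Dol}(C_0)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
By \eqref{eq_NL}, the set in (1) is the intersection of $\Hol(U)$ with the fixed locus of $\C^*$, which is projective. For (2), let $\rho$ be the character of $x$. For each $s$, the limit $\lim_{\lambda\to0}\lambda_s\rho$ exists and is graded on $X_s$ \cite{Simp94}. By Theorem~\ref{thm_main}(ii) it is independent of $s\in U$.
\end{proof}

\section{Proof of Theorem~\ref{thm_tru}}

In this section we find a point $x\in\cM$ with $\xi(x)=0$ and $w(tx)\neq(m_t)_*w(x)$ for all $t>1$.

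\begin{proof}
Let $C_0$ be the genus three curve $y^2=\zeta^8-3\zeta^4+1$. Put $\psi=(\zeta-1)\,d\zeta/y$ and
\[
x=\Bigl(\mathcal O^{\oplus2},\ \theta=\begin{pmatrix}0&\zeta\psi\\ \psi&0\end{pmatrix}\Bigr).
\]
This Higgs bundle is stable, because $\theta$ has no constant eigenvector. Let $o$ be a point over $\zeta=1$, with local coordinate $z=\zeta-1$. Then $\theta(o)=0$.

\textbf{Step 1: the harmonic metrics.}
By uniqueness, the harmonic metric of determinant one for $t\theta$ is $\operatorname{diag}(\exp\varphi_t,\exp(-\varphi_t))$, where
\[
\p\bar\p\varphi_t=t^2\,G(\varphi_t)\,\psi\wedge\bar\psi,\qquad G(\varphi)=|\zeta|^2\exp(2\varphi)-\exp(-2\varphi).
\]
The solution is invariant under $y\mapsto-y$. The involution $(\zeta,y)\mapsto(1/\bar\zeta,\bar y/\bar\zeta^4)$ pulls $\psi$ back to $\overline{\zeta\psi}$, so it changes the sign of $\varphi_t$. Hence $\varphi_t=0$ on $|\zeta|=1$.

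On $\{|\zeta|<1\}$, the function $\varphi_1+\frac12\log|\zeta|$ is subharmonic wherever it is positive, and it vanishes on the boundary. So it is non-positive. Thus $G(\varphi_1)\leq0$ there, with strict inequality near $\zeta=0$. For $t>1$, the difference $\varphi=\varphi_t-\varphi_1$ is then a supersolution, and not a solution, of a linear equation $\Delta\varphi=V\varphi$ with $V\geq0$. The maximum principle gives $\varphi>0$ on $\{|\zeta|<1\}$, and Hopf's lemma gives
\begin{equation}\label{eq_Hopf}
\p_z\varphi(o)\neq0 .
\end{equation}

\textbf{Step 2: the deformation.}
Let $\chi$ be a cutoff function equal to $1$ near $o$, and put $v=\chi/z$. Deform $C_0$ by the smooth Beltrami coefficient $\mu=z^{-1}\p_{\bar z}\chi$. The endomorphism $k_0=v\theta_z$ is smooth, commutes with $\theta$, and satisfies $\bar\p k_0=\mu\theta$. So $(\mu\theta)^*=D'k_0^*$, and $\xi(x)=0$. In the notation of \eqref{eq_der}, we get $D''D'(k^*-k_0^*)=0$. By stability, $k=k_0$ up to a scalar. The same argument for $t\theta$ gives $k=tk_0$.

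Let $\delta=\operatorname{diag}(\p\varphi,-\p\varphi)$ be the difference of the two Chern connections. Put $Q=t^2\theta^{*_t}-\theta^*$, where $*_t$ is the adjoint for the harmonic metric of $t\theta$. Subtracting the two Hitchin equations gives $\p_{\bar z}\delta_z=[\theta_z,Q_{\bar z}]$. By \eqref{eq_der}, the vertical vector $w(tx)-(m_t)_*w(x)$ deforms the bundle $\mathcal O^{\oplus2}$ by the smooth $(0,1)$-form
\[
\beta=[Q,k_0]-\mu\delta_z\,d\bar z .
\]
Away from $o$ this equals $-\bar\p(v\delta_z)$. By Stokes' theorem and \eqref{eq_Hopf},
\[
\int_{C_0}\beta_{11}\wedge\frac{d\zeta}{y}=\pm2\pi i\,\frac{\p_z\varphi(o)}{y(o)}\neq0 .
\]
So $\beta$ is not $\bar\p$-exact, and the two first order deformations are different.
\end{proof}

\appendix

\section{The non-abelian Hodge correspondence is subanalytic}

Let $C\to D$ be a smooth family of curves, and let $K\subset D$ be a closed polydisc.

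\begin{proposition}\label{prop_tame}
\begin{enumerate}
\item The set of pairs $(s,\rho)$, with $s\in K$ and $\rho$ a character of $C_s$ of energy at most $c$, is compact and subanalytic. On this set $E$, $\sigma$ and each $(s,\rho)\mapsto\lambda_s\rho$ are subanalytic.
\item A tame subset of $\cG$ of dimension $\ell$ has finite $\ell$-dimensional volume over $K$ for the metric $\alpha+g_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Trivialize $C$ smoothly with a Beltrami coefficient holomorphic in $s$, and fix a Hermitian bundle. A harmonic bundle is a unitary connection $A$ and a self-adjoint one-form $\Psi$ with
\[
F_{A+\Psi}=0,\qquad d_A(*_s\Psi)=0 .
\]
Near a solution $(s_0,A_0,\Psi_0)$, reducible or not, we may impose the gauge condition $d_{A_0}^*(A-A_0)=0$. The resulting system is elliptic, and it is real analytic in $(s,A,\Psi)$ on Sobolev spaces of high order. By the analytic implicit function theorem, its nearby solutions form a real analytic subset of a finite dimensional real analytic submanifold.

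The solutions with $s\in K$ and $E\leq c$ are compact modulo unitary gauge (\cite{Hit}, \cite[II, \S7]{Simp94}). So they are all represented in a compact subanalytic set $\cK$, a finite union of pieces of these local models.

The energy, and the traces of the holonomies of $A+\Psi$, are real analytic on $\cK$. The map $\cK\to M_{\Dol}(C/D)$ is real analytic too. Indeed, the equation $\bar\p\theta=0$ is holomorphic in $(s,\bar\p,\theta)$. So our family extends locally to a holomorphic family of semistable Higgs bundles over the complexification of the local model, and this family has a holomorphic classifying map. Images of compact subanalytic sets under real analytic maps are subanalytic. Since $\C^*$ acts holomorphically, (1) follows.

For (2), the connections $A+\Psi$ and $A-*_s\Psi$ have characters $\rho$ and $i_s\rho$. Their derivatives along $\cK$ are bounded in $L^2$. Harmonic projection does not increase the $L^2$ norm. So over the irreducible locus, the pull-back of $\alpha+g_s$ is bounded by a multiple of the Euclidean metric on $\cK$. For $m>1$ we use a fiber product of such sets over $K$. A tame set of dimension $\ell$ lifts, over $K$, to a bounded subanalytic subset of $\cK$ of dimension at most $\ell$. Such a set has finite $\ell$-dimensional Euclidean volume.
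\end{proof}

\section{Real analytic sets with complex tangent spaces}

\begin{lemma}\label{lem_ext}
Let $Y$ be a complex space and $Y'$ a closed analytic subset. Let $B$ be a closed real analytic subset of $Y\setminus Y'$ that is subanalytic in $Y$. If the tangent space of $B$ at every regular point is complex, then $\overline B$ is complex analytic in $Y$.
\end{lemma}

\begin{proof}
The statement is local, so we embed $Y$ in an open subset of some $\C^n$. Let $B_m$ be the set of regular points of real dimension $2m$. It is a complex manifold, and $\overline B=\bigcup_m\overline{B_m}$. We prove by descending induction on $m$ that $\overline{B_m}$ is analytic. The case $m=0$ is clear.

Let $y$ be a generic point of a stratum $\Sigma$ of $\overline{B_m}\setminus B_m$ of real dimension $2m-1$. Near $y$, the set $B_m$ is a finite union of sheets, each a $C^1$ manifold with boundary $\Sigma$ \cite{Paw}. So the tangent spaces of $\Sigma$ span complex spaces of dimension $m$. Complexifying a real analytic parametrization of $\Sigma$ gives a holomorphic map of constant rank $m$. Its image is an $m$-dimensional complex manifold $\widehat\Sigma\supset\Sigma$.

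A holomorphic function vanishing on $\widehat\Sigma$ vanishes on the boundary of each sheet, hence on the sheet. So the sheets are open subsets of $\widehat\Sigma$. By the identity principle, $\widehat\Sigma\subset Y$ and the connected manifold $\widehat\Sigma\setminus Y'$ lies in $B$. For $m'\neq m$, the set $\overline{B_{m'}}\cap\widehat\Sigma$ is nowhere dense in $\widehat\Sigma$. This follows from the induction hypothesis if $m'>m$, and from dimensions if $m'<m$. Thus $\overline{B_m}=\widehat\Sigma$ near $y$.

We have shown that $\overline{B_m}$ is complex analytic of pure dimension $m$ outside a closed subanalytic set of real dimension at most $2m-2$. By Shiffman's theorem \cite{Shi}, an analytic set of pure dimension $m$ extends across a closed set of zero $(2m-1)$-dimensional Hausdorff measure. This completes the induction.
\end{proof}

\end{document}
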